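\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ansatz}[thm]{Ansatz}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\G{\Gamma}
\newcommand\Om{\Omega}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\GG{\mathcal G}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\MM{\mathcal M}
\newcommand\Sl{\mathcal S}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp interface limit by a single correction step]
{The sharp interface limit of the generalized Cahn--Hilliard equation
by a single correction step}
\author{Claude}
\date{Autonomous unpublished manuscript}

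\begin{abstract}
We give a short proof of the theorems of Antonopoulou, Karali and Orlandi
on the Cahn--Hilliard equation with forcing terms. Approximate solutions of
every order are obtained by repeating one linear correction in the algebra
of functions with bounded tangential derivatives. No inner, outer or boundary
expansion is needed. We also prove the spectral estimate that compares true
and approximate solutions. The bounds on the remainder and on the error are
slightly better than the original ones.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} {\small Cahn--Hilliard equation, forcing,
sharp interface limit, tangential regularity.}

\section{Introduction}

This paper gives a new proof of the main results of Antonopoulou, Karali and
Orlandi \cite{AKO}, which describe to all orders how an interface moves under
the forced Cahn--Hilliard equation. We first review the equation without
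forcing, and then explain the problem and the method.

\subsection{The Cahn--Hilliard equation}
Let $\Om\subset\R^2$ be a smooth bounded domain and let $f(m)=m^3-m$.
For small $\e>0$ the equation
$\partial_tm=\Delta(-\e\Delta m+\e^{-1}f(m))$ describes two phases
$m\approx\pm1$ separated by a layer of width $\e$ around a curve $\G_t$.
Across the layer, $m$ is close to the profile
\[
\bar m(z)=\tanh(z/\sqrt2),\qquad \bar m''=f(\bar m).
\]
Pego \cite{Pego} found formally that $\G_t$ follows the Mullins--Sekerka
flow. Alikakos, Bates and Chen \cite{ABC} proved this by matching inner,
outer and boundary expansions and applying the spectral estimates of
\cite{AF,Chen}. Carlen, Carvalho and Orlandi \cite{CCO} replaced the matching
by a Hilbert expansion. In their approach the approximate solution depends on
time only through a curve, and the curve is moved by a corrected
Mullins--Sekerka vector field.

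Later work on related systems, such as \cite{AM}, still relies on
order-by-order expansions. For the Allen--Cahn equation there is a short
proof by relative entropy \cite{FLS}, but it is not known to extend to the
Cahn--Hilliard equation; see the survey in the introduction of \cite{AFLM}.

\subsection{The generalized equation}
Given forcing terms $G_i=G_i(\xi;\e)$, consider
\begin{equation}\label{CH}
\begin{gathered}
\partial_tm^\e=\Delta\mu^\e+G_1,\qquad
\mu^\e=-\e\Delta m^\e+\e^{-1}f(m^\e)-G_2\quad\text{in }\Om,\\
\partial_\nu m^\e=\partial_\nu\mu^\e=0\quad\text{on }\partial\Om .
\end{gathered}
\end{equation}
Let $G_{i,0}$ be the limit of $G_i$ as $\e\to0$, let $K$ denote curvature,
and put $S=\frac14\int_\R(\bar m')^2=\sqrt2/6$. The limiting motion, derived
formally in \cite{AKK}, has normal velocity
$V_0=\frac12[\partial_\nu\mu^F]_\G$, where
\begin{equation}\label{limit}
\Delta\mu^F=-G_{1,0}\ \text{ in }\Om\setminus\G,\qquad
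\mu^F=2SK-G_{2,0}\ \text{ on }\G,\qquad
\partial_\nu\mu^F=0\ \text{ on }\partial\Om .
\end{equation}
In \cite{AKO} the Hilbert expansion is carried out for \eqref{CH}, and the
error is estimated by appeal to \cite{ABC,Chen}.

Our observation is that an error term can be removed without knowing its
expansion. It is enough to know that it is bounded, together with its
derivatives along the interface and its derivatives at scale $\e$. Functions
with this property form an algebra that is preserved by $\Delta^{-1}$ and by
$(2-\e^2\Delta)^{-1}$. In this algebra, one application of the resolvent, one
Dirichlet problem and one ordinary differential equation reduce any error by
a factor $\e$. We therefore never expand the Laplacian or the nonlinearity
beyond first order. The resolvent deals with both phases and with the layer
at $\partial\Om$ at once.

Several ideas are borrowed. The ansatz is that of \cite{CCO,AKO}. Splitting
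the linearized operator into a bulk resolvent and a one-dimensional operator
is familiar from stationary gluing constructions \cite{PR,PKW}. Regularity
along tangent vector fields is the classical conormal, or striated,
regularity; see \cite{Chemin}, and \cite{AFLM} for recent tangential
estimates near a diffuse interface. Testing smoothness on finite-dimensional
families is the point of view of \cite{KM}. The Appendix contains streamlined
versions of arguments of \cite{Chen} and \cite{ABC}. No result of these
papers is assumed. The proofs of the two main theorems use only textbook
elliptic theory and Sobolev inequalities.

\section{Notations and main results}

\subsection{Curves, vector fields and functions of a curve}
Fix $0<\ell<\ell_1$; the number $\ell$ is the $\e_0$ of \cite{AKO}. Let $\MM$
be the set of smooth simple closed curves $\G$ for which
$(s,r)\mapsto s+r\nu(s)$ embeds $\G\times[-\ell_1,\ell_1]$ in $\Om$, where
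$\nu$ is the outer normal. This is an open condition in the $C^\infty$
topology. The signed distance $d=d(\xi,\G)$ is negative inside $\G$ and equals
$r$ in the tube. We put $z=r/\e$ and extend functions on $\G$ as constants
along normals.

Our signs are as follows: $K=-\Delta d|_\G$, the velocity of a moving curve
is $\partial_td$, and $[\,\cdot\,]_\G$ is the outer limit minus the inner
limit. If $s$ is arc length and $J=1-Kr$, then
\begin{equation}\label{lap}
d\xi=J\,ds\,dr,\qquad
\Delta=J^{-1}\partial_rJ\partial_r+(J^{-1}\partial_s)^2 .
\end{equation}
Let $\chi(r)$ be an even cut-off, equal to $1$ for $|r|\le\ell/2$ and to $0$
for $|r|\ge\ell$. Set
\[
m_0=\chi\,\bar m(z)+(1-\chi)\sgn d,\qquad \omega=\partial_rm_0 .
\]
A vector field on $\MM$ assigns to each $\G$ a function in $C^\infty(\G)$.

\begin{ansatz}\label{ans}
We look for a flow and an approximate solution of the form
\begin{equation}\label{flow}
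\frac{d\G_t}{dt}=V^{(N)}(\G_t),\qquad V^{(N)}=\sum_{j=0}^{N-1}\e^jV_j,\qquad
m^{(N)}=m_0+\sum_{j=1}^N\e^jm_j ,
\end{equation}
where $m_j=h_j(z,s,\G)+\phi_j(\xi,\G)$ is evaluated at $\G=\G_t$. The smooth
functions $h_j$ vanish on $\G$ and for $|d|\ge\ell$. The smooth functions
$\phi_j$ satisfy $\partial_\nu\phi_j=0$ on $\partial\Om$ and are Lipschitz
uniformly in $\e$. As in \cite{AKO}, the terms may depend on $\e$.
\end{ansatz}

A \emph{family} is a smooth map $\gamma(p,s)$, with $p$ in a box of some
$\R^n$ and $s\in\R/\mathbb Z$, that parametrizes curves $\G_p$ lying in a
compact set $\KK\subset\MM$. All statements concern $\e$ small in terms of
$N$ and $\KK$. \emph{Bounded} means bounded by a constant that is independent
of $\e$ and depends on the family only through $\KK$ and through bounds for
$1/|\partial_s\gamma|$ and the derivatives of $\gamma$.

Let $X=\gamma+r\nu$, and let $\zeta(r)$ be a cut-off equal to $1$ for
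$|r|\le\ell$ and supported in $|r|<\ell_1$. The \emph{tangential derivatives}
of a function of $(p,\xi)$ are
\[
Z_0=\beta_0\cdot\nabla,\quad Z_i=\partial_{p_i}+\beta_i\cdot\nabla,
\qquad\text{where}\quad \beta_0=\zeta\,\partial_sX,\quad
\beta_i=\zeta\,\partial_{p_i}X .
\]
For $|r|\le\ell$ these are simply $\partial_s$ and $\partial_{p_i}$ in the
coordinates $(p,s,r)$. The $\beta_i$ have bounded derivatives and vanish near
$\partial\Om$. We write $Z^\alpha$ for any product of the $Z_i$.

\begin{defin}
A function $u(\xi,\G;\e)$ belongs to $\BB$ if, along every family, it is
smooth in $(p,\xi)$ up to $\partial\Om$ and all $(\e\nabla)^kZ^\alpha u$ are
bounded. It belongs to $\Sl$ if $u,\nabla u\in\BB$. A vector field on $\MM$,
or a number depending on $\G$ and $\e$, belongs to $\CC$ if along every
family all its derivatives in $(p,s)$ are bounded. We write $u\equiv\tilde u$
when $u-\tilde u\in\e\BB$.
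\end{defin}

We shall use the following elementary rules.

\smallskip\noindent\textbf{(a)}
$\BB$ is an algebra containing $m_0$ and $C^\infty(\overline\Om)$, and traces
on $\G$ of its elements lie in $\CC$. Moreover $\e\BB\subset\Sl$, and
$\e^2\Delta u\equiv0$ for $u\in\Sl$. The order of $\nabla$ and $Z$ in the
definition is immaterial, because $[Z,\nabla]$ is a first order operator in
$\xi$ whose coefficients have bounded derivatives.

\smallskip\noindent\textbf{(b)}
A function $w$ supported in $|r|\le\ell$ lies in $\BB$ exactly when all its
derivatives in $(p,s,z)$ are bounded. In that case
$\e^2\Delta w\equiv\partial_z^2w$ by \eqref{lap}.

\smallskip\noindent\textbf{(c)}
Since $1-\bar m^2=\sqrt2\,\bar m'$ decays exponentially,
$1-m_0^2\equiv\sqrt2\,\chi\bar m'\equiv\sqrt2\,\chi^2\bar m'$. For $u\in\Sl$
we have $u-u|_\G=\e z\int_0^1(\partial_ru)(s,\theta r)\,d\theta$, and hence
$\chi\bar m'u\equiv\chi\bar m'\,u|_\G$.

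\smallskip\noindent\textbf{(d)}
Let $D_Vu$ be the derivative at $\tau=0$ of $u(\xi,\G^\tau)$, where
$\G^\tau=\{s-\tau V(s)\nu(s)\}$. Thus $D_Vm_0=V\omega$. If $V\in\CC$ and
$\G_p$ is a family, then $\G_p^\tau$ is a family with parameters $(p,\tau)$,
and $\partial_\tau=Z_\tau-\beta_\tau\cdot\nabla$. Hence $D_V$ maps $\Sl$ into
$\BB$, and maps numbers in $\CC$ into $\CC$.

\smallskip\noindent\textbf{(e)}
$D_Vu$ is linear in $V$, and $\partial_tu(\xi,\G_t)=D_Vu$ if $\G_t$ has
velocity $V$. Indeed, near $t=0$ the curve $\G_t$ is the normal graph of
$-(tV+t^2\sigma_t)$ over $\G_0$, with $\sigma_t$ smooth. Both claims follow
from the chain rule in the family of graphs of $-(\tau V+\tau'\sigma_t)$.

\subsection{Main results}
We make the same assumption on the forcing as \cite{AKO}.

\medskip\noindent\textbf{Assumption A1.}
For $i=1,2$ we have $G_i=G_i^{(N)}+\e^NG_{i,N}(\xi;\e)$ with
$|G_{i,N}|\le C$, where $G_i^{(N)}=\sum_{j=0}^{N-1}\e^jG_{i,j}$ and
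$G_{i,j}\in C^\infty(\overline\Om)$. Moreover $\partial_\nu G_{2,j}=0$ on
$\partial\Om$.

\begin{thm}\label{main}
Let $N>1$ and assume A1. There are $V_j\in\CC$ and $m_j\in\BB$ as in
Ansatz~\ref{ans}, with $V_0$ given by \eqref{limit} and
$|h_j|\le Ce^{-|z|}$, that have the following properties.

\smallskip\noindent{\rm(i)}
There is $R^{(N)}\in\e^N\BB$ such that, for $\G\in\MM$,
\begin{equation}\label{approx}
\begin{gathered}
D_{V^{(N)}}m^{(N)}=\Delta\mu^{(N)}+G_1^{(N)},\\
\mu^{(N)}=-\e\Delta m^{(N)}+\e^{-1}f(m^{(N)})-G_2^{(N)}+R^{(N)},
\end{gathered}
\end{equation}
and $m^{(N)}$, $\mu^{(N)}$, $R^{(N)}$ satisfy the homogeneous Neumann
condition. If $\G_t$, $0\le t\le T$, solves \eqref{flow} and stays in a
compact set $\KK\subset\MM$, then the left side of the first equation is
$\partial_tm^{(N)}$, and on $\Om\times[0,T]$
\[
|R^{(N)}|\le C_N\e^N,\qquad |m^{(N)}-m_0|+|\mu^{(N)}-\mu^F|\le C_N\e .
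\]

\noindent{\rm(ii)}
The terms are essentially unique. Let $0\le k<N$, and let
$\tilde V_j\in\CC$, $\tilde m_j\in\BB$ give another solution of
\eqref{approx} and the boundary conditions, with remainder in $\e^{k+1}\BB$.
Suppose that $\tilde V_j=V_j$ for $j<k$ and $\tilde m_j=m_j$ for $j\le k$.
Then $\e^k(\tilde V_k-V_k)=O(\e^{k+1})$. Moreover
$\e^{k+1}(\tilde m_{k+1}-m_{k+1})=O(\e^{k+2})$ in $\Om$, provided this holds
on $\G$.
\end{thm}

Write $\Om_T=\Om\times(0,T)$, with $T$ fixed. By $m^\e$ we mean the classical
solution of \eqref{CH}.

\begin{thm}\label{error}
Let $N\ge5$, and assume A1 and $\int_\Om G_{1,N}=0$. Let $\G_t$ be as in
Theorem~\ref{main}{\rm(i)}, and let $m^\e$ and $m^{(N)}$ agree at $t=0$. Then
\[
\|m^\e-m^{(N)}\|_{L^3(\Om_T)}\le C\e^{N-3/2}.
\]
In particular, if $\lambda>13/3$ and $N>(3\lambda+5)/3$, this norm is at most
$\e^\lambda$ for small $\e$.
\end{thm}

\begin{rem}
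These are Theorems 2.5, 2.7 and 5.1 of the arXiv version of \cite{AKO}, with
the remainder improved from $\e^{N-1}$ to $\e^N$. We have made two conventions
explicit.

First, \cite{AKO} takes the solution of \eqref{flow} as given up to a lifetime
defined by a curvature bound. The remainder there contains derivatives of the
curvature, so its estimate requires bounds on these as well. This is the role
of the $\e$-independent set $\KK$.

Second, uniqueness requires a normalization on $\G$. In any step of
Section~\ref{sec4} one may add to the correction a term $a\chi\bar m'$ with
$a\in\CC$, which only shifts the layer relative to $\G$. In \cite{AKO} the
trace is fixed by $h_j|_\G=0$ together with a formula for $\phi_j$.
\end{rem}

The next statement needs no hypothesis on the corrected flow \eqref{flow}.
It is not used in the proofs of the two theorems.

\begin{cor}\label{sharp}
Let $\G_t\in\MM$, $0\le t\le T$, be a smooth solution of
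$d\G_t/dt=V_0(\G_t)$. Let $N\ge6$, assume A1, and let
$m^\e(\cdot,0)=m^{(N)}(\cdot,\G_0)$. Then
\[
\|m^\e-\sgn d(\cdot,\G_t)\|_{L^3(\Om_T)}\le C\e^{1/3}.
\]
\end{cor}

Section~\ref{sec3} corrects the chemical potential and the velocity.
Section~\ref{sec4} corrects the order parameter, and Section~\ref{sec5}
concludes the proof of Theorem~\ref{main}. Theorem~\ref{error} and
Corollary~\ref{sharp} are proved in the Appendix.

\section{The correction of the chemical potential}\label{sec3}

Let $\av g$ be the mean of $g$ over $\Om$. Let $\GG g$ be the solution with
mean zero of $\Delta u=g-\av g$, and let $Pg$ be the solution of
$(2-\e^2\Delta)u=g$, both with $\partial_\nu u=0$ on $\partial\Om$. Neither
operator depends on $\G$. We write $\delta_\G$ for arc length on $\G$.

\begin{thm}\label{pot}
Let $b\in\CC$, and let $g$ be a fixed function in $C^\infty(\overline\Om)$ or
a number in $\CC$. Let $u^0$ solve
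\begin{equation}\label{dir}
\Delta u^0=-g\ \text{ in }\Om\setminus\G,\qquad u^0=b\ \text{ on }\G,\qquad
\partial_\nu u^0=0\ \text{ on }\partial\Om,
\end{equation}
and put $v=\frac12[\partial_\nu u^0]_\G$, $c_1=\av{u^0}$ and
$u=\GG(v\omega-g)+c_1$. Then
\[
v,c_1\in\CC,\qquad \av{v\omega}=\av g,\qquad u\in\Sl,\qquad
u-u^0=O(\e),\qquad u|_\G-b\in\e\CC .
\]
\end{thm}

We use two standard estimates for the Neumann problem \cite{ADN}:
\begin{equation}\label{std}
\|\GG g\|_{W^{k+2,4}}\le C_k\|g\|_{W^{k,4}},\qquad |Pg|_{k+2}\le C_k|g|_k .
\end{equation}
Here $|g|_k$ is the $C^{k,1/2}$ norm of $x\mapsto g(\e x)$ on
$\e^{-1}\overline\Om$. The second estimate combines the maximum principle,
$\sup|Pg|\le\frac12\sup|g|$, with local Schauder estimates on unit balls. Its
constant is independent of $\e$, since dilation only flattens the boundary.

\begin{lem}\label{map}
If $w\in\BB$ and $V\in\CC$, then
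\[
Pw\in\BB,\qquad \GG w\in\Sl,\qquad \GG D_Vw\in\BB,\qquad \av{D_Vw}\in\CC .
\]
\end{lem}

\begin{proof}
Each $Z=Z_i$ preserves the Neumann condition, because $\beta=\beta_i$ vanishes
near $\partial\Om$. Therefore
\[
ZPw=P\big(Zw-\e^2[\Delta,Z]Pw\big),\qquad
Z\GG w=\GG\big(Zw+[\Delta,Z]\GG w\big)+\av{\beta\cdot\nabla\GG w}.
\]
The commutator $[\Delta,Z]$ is a second order operator in $\xi$ whose
coefficients have bounded derivatives, and so are its further commutators with
the $Z_i$. Means cost no regularity, since
$\partial_{p_i}\av w=\av{Z_iw+w\operatorname{div}\beta_i}$. Induction on $n$,
starting from \eqref{std}, now gives
\begin{equation}\label{comm}
\begin{aligned}
\max_{|\alpha|\le n}|Z^\alpha Pw|_{k+2}
 &\le C\max_{|\alpha|\le n}|Z^\alpha w|_k,\\
\max_{|\alpha|\le n}\|Z^\alpha\GG w\|_{W^{k+2,4}}
 &\le C\max_{|\alpha|\le n}\|Z^\alpha w\|_{W^{k,4}} .
\end{aligned}
\end{equation}
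The first line shows that $Pw\in\BB$. The right side of the second is
$O(\e^{-k})$, and $W^{k+2,4}\subset C^{k+1}$, so $\GG w\in\Sl$. Finally
$\av w\in\CC$, $\GG D_Vw=D_V\GG w$ and $\av{D_Vw}=D_V\av w$, so the last two
claims follow from (d).
\end{proof}

\begin{lem}\label{layer}
If $v\in\CC$, then $\GG(v\omega)\in\Sl$, and
$Z^\alpha\GG(v\omega-2v\delta_\G)=O(\e)$ for all $\alpha$.
\end{lem}

\begin{proof}
The function $U=\chi v\int_0^rm_0\,dr'$ lies in $\Sl$, and
$\Delta U-v\omega\in\BB$ by \eqref{lap}. Hence
$\GG(v\omega)=U-\av U-\GG(\Delta U-v\omega)\in\Sl$.

For the second claim put
\[
I=J^{-1}\Big(m_0-\sgn r-K\int_{-\ell}^rr'\omega\,dr'\Big),\qquad
W=\chi v\int_0^rI\,dr' .
\]
Then $J^{-1}\partial_r(JI)=\omega-2\delta_\G$. The tangential derivatives of
$I$ are $O(e^{-|z|}+\e)$, so those of $W$ are $O(\e)$. By \eqref{lap},
\[
\Delta W=v\omega-2v\delta_\G+\rho ,
\]
where $\rho$ consists of $(J^{-1}\partial_s)^2W$ and of cut-off terms supported
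in $|r|\ge\ell/2$. Every $Z^\alpha\rho$ is Lipschitz in $(p,\xi)$ and is
$O(\e)$ in the supremum norm. The second line of \eqref{comm}, with $k=0$,
thus applies to $\rho$. The claim follows from
$\GG(v\omega-2v\delta_\G)=W-\av W-\GG\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pot}]
Along a family, pull the two sides of $\G_p$ back to fixed domains and
differentiate \eqref{dir} in $p$. The Schauder estimates on each side give
$v,c_1\in\CC$. As a distribution, $\Delta u^0=2v\delta_\G-g$. Hence
$2\int_\G v=\int_\Om g$ and $u^0=\GG(2v\delta_\G-g)+c_1$. Since $\omega$ is even
in $r$ with integral $2$, we have $\int_\Om v\omega=2\int_\G v$. The remaining
assertions follow from Lemma~\ref{layer}, because
$u-u^0=\GG(v\omega-2v\delta_\G)$.
\end{proof}

\section{The correction of the order parameter}\label{sec4}

A \emph{state} is a triple $(m,V,c)$, where $m\in m_0+\e\BB$ satisfies
$\partial_\nu m=0$ on $\partial\Om$, $V\in\CC$ is a vector field, and $c\in\CC$
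is a number. Its chemical potential, remainder and mass defect are
\begin{equation}\label{defs}
\begin{gathered}
\mu=\GG(D_Vm-G_1^{(N)})+c,\qquad
R=\mu+\e\Delta m-\e^{-1}f(m)+G_2^{(N)},\\
E=\av{D_Vm-G_1^{(N)}} .
\end{gathered}
\end{equation}
Thus $D_Vm=\Delta\mu+G_1^{(N)}+E$. The state has \emph{order} $k$ if
$R\in\e^k\BB$ and $E\in\e^k\CC$.

\begin{thm}\label{orders}
There are states of every order $k\ge1$.
\end{thm}

\subsection{The linearized equations}
Put
\[
L=-\e^2\Delta+f'(m_0)=2-\e^2\Delta-3(1-m_0^2),\qquad
\LL=-\partial_z^2+f'(\bar m).
\]
By (b), $L(\chi w)\equiv\LL(\chi w)\equiv\chi\LL w$ whenever all derivatives
of $w$ in $(p,s,z)$ are bounded on $|r|\le\ell$.

\begin{lem}\label{incr}
Let $k\ge0$, and let $(m,V,c)$ and $(m+\e^{k+1}w,\,V+\e^kv,\,c+\e^kc_1)$ be
states, with $w\in\BB$ and $v\in\CC$. Mark the quantities \eqref{defs} of the
second state with a tilde, and put $u=\GG(v\omega)+c_1$. Then
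\[
\e^{-k}(\tilde\mu-\mu)\equiv u,\qquad
\e^{-k}(\tilde R-R)\equiv u-Lw,\qquad
\e^{-k}(\tilde E-E)-\av{v\omega}\in\e\CC .
\]
\end{lem}

\begin{proof}
Write $m=m_0+\e w_*$. The increment of $D_Vm$ is
$\e^kv\omega+\e^{k+1}(D_vw_*+D_{V+\e^kv}w)$, and Lemma~\ref{map} applies to the
last two terms. The increment of $f(m)$ lies in
$\e^{k+1}f'(m_0)w+\e^{k+2}\BB$, because $\BB$ is an algebra.
\end{proof}

\begin{lem}\label{ode}
Let $a\in\{0,1\}$. Suppose that $g(p,s,z)$ and all its derivatives are
$O(e^{-a|z|})$, and that $\int_\R g\bar m'\,dz=0$. Then $\LL H=g$ has a unique
bounded solution with $H|_{z=0}=0$. This solution and all its derivatives are
$O(e^{-a|z|})$.
\end{lem}

\begin{proof}
Since $\LL\bar m'=0$, variation of constants gives the solution
\[
H(z)=\bar m'(z)\int_0^z\bar m'(y)^{-2}\int_y^\infty g\bar m'\,dx\,dy .
\]
The inner integral also equals $-\int_{-\infty}^yg\bar m'$. As $\bar m'$ is
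comparable to $e^{-\sqrt2|z|}$, it is $O(e^{-(a+\sqrt2)|y|})$. This bounds $H$
and $\partial_zH$. Derivatives in $(p,s)$ commute with the formula, and higher
derivatives in $z$ come from the equation. The bounded solutions of $\LL H=0$
are the multiples of $\bar m'$, which gives uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{orders}}

\subsubsection*{First order}
Start from the state $(m_0,0,0)$. By \eqref{lap} it has
\[
R\equiv-\GG G_{1,0}-\chi K\bar m'+G_{2,0},\qquad E=-\av{G_1^{(N)}} .
\]
Apply Theorem~\ref{pot} with $g=G_{1,0}$ and $b=2SK-G_{2,0}$. Then $u^0=\mu^F$
and $v=V_0$, and the theorem provides $c_1$ and
$\mu_0=\GG(V_0\omega-G_{1,0})+c_1\in\Sl$. Take
\[
w=\phi:=\tfrac12(\mu_0+G_{2,0})\in\Sl .
\]
This function satisfies the Neumann condition, and $\phi|_\G-SK\in\e\CC$. By
(a), (c) and $3\sqrt2\,S=1$, we have $L\phi\equiv2\phi-\chi K\bar m'$.
Lemma~\ref{incr} with $k=0$ now gives
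\[
\tilde R\equiv\mu_0+G_{2,0}-\chi K\bar m'-L\phi\equiv0,\qquad
\tilde E\in\e\CC .
\]
So $(m_0+\e\phi,V_0,c_1)$ has order $1$, and its chemical potential is
$\equiv\mu_0$.

\subsubsection*{From order $k$ to order $k+1$}
Let $(m,V,c)$ have order $k\ge1$, and put $\rho=\e^{-k}R\in\BB$. Define
\[
\psi=P\rho\in\BB,\qquad
b=-2\,\frac{\int_\R\chi\psi\,(\bar m')^2\,dz}{\int_\R(\bar m')^2\,dz}\in\CC .
\]
Theorem~\ref{pot}, with this $b$ and the constant $g=-\e^{-k}E$, provides $v$,
$c_1$ and $u=\GG(v\omega)+c_1$. By the choice of $b$, Lemma~\ref{ode} with
$a=1$ solves
\[
\LL H=3\sqrt2\,\bar m'\,(\chi\psi+b/2).
\]
Set $h=\chi H$ and
\begin{equation}\label{w}
w=\psi+\tfrac12u+h\in\BB .
\end{equation}
Each of the three terms satisfies the Neumann condition. By (a)--(c),
\begin{align*}
L\psi&\equiv\rho-3\sqrt2\,\chi\bar m'\psi,\\
L(u/2)&\equiv u-3\sqrt2\,\chi\bar m'\,b/2,\\
Lh&\equiv3\sqrt2\,\chi\bar m'\,(\psi+b/2).
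\end{align*}
Adding these gives $Lw\equiv\rho+u$. Also $\av{v\omega}=-\e^{-k}E$. By
Lemma~\ref{incr}, the state $(m+\e^{k+1}w,\,V+\e^kv,\,c+\e^kc_1)$ has order
$k+1$. \qed

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Existence}
Let $(m,V,c)$ be the state of order $N$ constructed above. Denote by
$\psi_k,u_k,v_k,h_{k+1}$ the functions used to pass from order $k$ to order
$k+1$. Put $u_0=2\phi$, $h_1=0$, $\psi_N=0$ and
\[
\phi_j=\tfrac12u_{j-1}+\e\psi_j,\qquad m_j=h_j+\phi_j\qquad(1\le j\le N).
\]
Then $m=m_0+\sum_j\e^jm_j$; this is $m^{(N)}$. The $\phi_j$ lie in $\Sl$, so
they are uniformly Lipschitz, and they satisfy the Neumann condition. The $h_j$
vanish on $\G$ and for $|d|\ge\ell$, and are $O(e^{-|z|})$. Hence
Ansatz~\ref{ans} holds.

It remains to remove the mass defect $E\in\e^N\CC$. By Lemma~\ref{map},
$\av{D_1m}$ lies in $2|\G|/|\Om|+\e\CC$, so for small $\e$ it is bounded away
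from zero. Add to $V$ the constant
\[
a=-E/\av{D_1m}\in\e^N\CC ,
\]
taking $a=0$ wherever the denominator vanishes. The mass defect becomes $0$,
while $\mu$ and $R$ change by $a\,\GG D_1m\in\e^N\BB$. With $V_j=v_j$ for
$1\le j<N-1$ and $V_{N-1}=v_{N-1}+\e^{1-N}a$, the definitions \eqref{defs}
become \eqref{approx}.

The function $\mu$ satisfies the Neumann condition by definition. To check it
for $R$, note that $\partial_\nu R=\e\,\partial_\nu\Delta m$ on $\partial\Om$
for every state. In \eqref{w}, $\Delta u$ is constant and $h=0$ near
$\partial\Om$, and $\e^2\Delta\psi=2\psi-\rho$. That step therefore changes
$\partial_\nu R$ by $-\e^k\partial_\nu\rho=-\partial_\nu R$, making it zero.
The step occurs at least once, since $N>1$.

Finally, $m\equiv m_0$ and $\mu\equiv\mu_0=\mu^F+O(\e)$. The statement about
solutions of \eqref{flow} follows from (e). This proves (i).

\subsection{Essential uniqueness}
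With $c=\av\mu$, both solutions are states of order $k+1$. Write their
difference as $(\e^{k+1}w,\e^kv,\e^kc_1)$, where $w\in\BB$ and $v\in\CC$.
Lemma~\ref{incr} gives
\[
Lw\equiv u=\GG(v\omega)+c_1,\qquad \av{v\omega}\in\e\CC .
\]
In particular $c_1\in\CC$ and $u\in\Sl$. Multiply $\LL(\chi w)\equiv\chi u$ by
$\bar m'$ and integrate in $z$. The left side vanishes, so $u|_\G\in\e\CC$ by
the formula for $u-u|_\G$ in (c).

By Lemma~\ref{layer}, $u^0=\GG(2v\delta_\G)+c_1$ then solves \eqref{dir} with
data $b$ and $g=\av{v\omega}$ in $\e\CC$. Theorem~\ref{pot}, applied to these
data divided by $\e$, shows that $v,c_1\in\e\CC$. This is the claim about
$V_k$.

It follows that $Lw\equiv0$ and $\LL(\chi w)\equiv0$. Since $\chi w$ has
compact support in $z$, Lemma~\ref{ode} with $a=0$ gives
\[
\chi w=w|_\G\,\bar m'/\bar m'(0)+O(\e).
\]
If $w|_\G=O(\e)$, we conclude that $(2-\e^2\Delta)w=Lw+3(1-m_0^2)w=O(\e)$.
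The maximum principle yields $w=O(\e)$, which proves (ii). \qed

\section{Appendix}

Here $\|\cdot\|$ is the $L^2$ norm, and $\|w\|_{-1}=\|\nabla\GG w\|$ for $w$
with mean zero. We consider curves $\G$ in a compact set $\KK\subset\MM$ and
functions of the form
\begin{equation}\label{form}
m=m_0+\e\phi+O(\e^2),\qquad |\phi|+|\nabla\phi|\le C .
\end{equation}
The function $m^{(N)}$ has this form.

\subsection*{A.1: The spectral estimate}
The following lemma is a form of Chen's estimate \cite{Chen}.

\begin{lem}\label{spec}
Let $m$ satisfy \eqref{form}, and put
$Q(w)=\int_\Om\big(|\nabla w|^2+\e^{-2}f'(m)w^2\big)$. For small $\e$ and all
$w\in H^1(\Om)$ with mean zero,
\[
\|w\|^2+\e^2\|\nabla w\|^2\le3Q(w)+C\e^{-1}\|w\|_{-1}^2 .
\]
\end{lem}

\begin{proof}
Choose smooth functions of $d$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$
near $\G$ and $\chi_1$ is supported in $|r|<\ell/2$. Since
$\sum_i|\nabla(\chi_iw)|^2=|\nabla w|^2+\sum_i|\nabla\chi_i|^2w^2$, and
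$f'(m)\ge1$ on the support of $\chi_2$,
\[
Q(w)\ge Q(\chi_1w)+\e^{-2}\|\chi_2w\|^2-C\|w\|^2 .
\]
Put $y=J^{1/2}\chi_1w$, extended by zero to $\G\times\R$ with the measure
$ds\,dr$. One integration by parts in $r$ removes the Jacobian, and
\eqref{form} gives
\[
Q(\chi_1w)\ge\iint\Big(y_r^2+\e^{-2}f'(\bar m)y^2+c\,y_s^2
 +6\e^{-1}\bar m\,\chi\phi\,y^2\Big)-C\|w\|^2 .
\]
Let $\theta(r)$ be $\bar m'(r/\e)$ normalized in $L^2(\R)$, and write
$y=a(s)\theta+y^\perp$ with $y^\perp$ orthogonal to $\theta$ on each normal
line.

The operator $\LL$ has essential spectrum $[2,\infty)$, and the positive
function $\bar m'$ is its ground state. So the first two terms contribute at
least $c\e^{-2}\|y^\perp\|^2$. The third contributes at least $c\|a'\|^2$. In
the fourth, $\int\bar m\chi\phi\,\theta^2dr=O(\e)$, because $\bar m\theta^2$ is
odd and $\chi\phi$ is Lipschitz. That term is therefore at most
$C\|a\|^2+C\e^{-1}\|y^\perp\|\,\|w\|$ in absolute value. Put
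$B^2=\|y^\perp\|^2+\|\chi_2w\|^2$, so that $\|w\|^2=\|a\|^2+B^2$. By Young's
inequality,
\begin{equation}\label{AC}
Q(w)\ge c\|a'\|^2+c\,\e^{-2}B^2-C\|w\|^2 .
\end{equation}

Now test $w$ against $\varphi=J^{-1/2}\chi_1a$. We have
$\int_\Om w\varphi=\iint_{|r|<\ell}ya$ and
$\int_{-\ell}^\ell\theta\,dr\ge c\sqrt\e$. Hence
\[
c\sqrt\e\,\|a\|^2-CB\|a\|\le\int_\Om w\varphi
\le C\|w\|_{-1}\big(\|a\|+\|a'\|\big).
\]
For every $\eta>0$ it follows that
\[
\|w\|^2\le\eta\|a'\|^2+C_\eta\,\e^{-1}\big(B^2+\|w\|_{-1}^2\big).
\]
Taking first $\eta$ and then $\e$ small, and using \eqref{AC}, we obtain
$\|w\|^2\le Q(w)+C\e^{-1}\|w\|_{-1}^2$. To finish, note that $f'\ge-1$ gives
$\e^2\|\nabla w\|^2\le\e^2Q(w)+\|w\|^2$.
\end{proof}

\subsection*{A.2: Proof of Theorem \ref{error}}

\begin{lem}\label{stab}
Let $n\ge5$. Let $m(\xi,t)$ be smooth and of the form \eqref{form}, uniformly
for $0\le t\le T$. Suppose that $m$ solves \eqref{CH} with an additional term
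$\rho=O(\e^n)$ in the formula for its chemical potential $\mu$. If $m^\e$ and
$m$ agree at $t=0$, then $\|m^\e-m\|_{L^3(\Om_T)}\le C\e^{n-3/2}$ for small
$\e$.
\end{lem}

\begin{proof}
The difference $w=m^\e-m$ has mean zero and satisfies
$\partial_tw=\Delta(\mu^\e-\mu)$. Put $Y=\|w\|_{-1}^2$ and
$D=\e\|w\|^2+\e^3\|\nabla w\|^2$. Testing the equation with $-\GG w$ gives
\[
\tfrac12Y'+\e Q(w)=\int_\Om\rho w-\e^{-1}\int_\Om(3mw^3+w^4).
\]
Lemma~\ref{spec} gives $\e Q(w)\ge\frac13D-CY$, and Young's inequality gives
$\int\rho w\le\frac1{12}D+C\e^{2n-1}$. By the Gagliardo--Nirenberg inequality
in the plane and $\|w\|^2\le\|w\|_{-1}\|\nabla w\|$,
\begin{equation}\label{GN}
\|w\|_{L^3}^3\le C\|w\|^2\|\nabla w\|\le C\e^{-3}Y^{1/2}D .
\end{equation}
Thus there is $c>0$ such that, as long as $Y\le c\e^8$,
\[
\tfrac12Y'+\tfrac16D\le CY+C\e^{2n-1}.
\]
On such a time interval Gronwall's inequality gives
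$Y(t)+\int_0^tD\le C\e^{2n-1}$. Since $2n-1>8$, for small $\e$ the interval is
all of $[0,T]$. Integrating \eqref{GN} in time yields
$\|w\|_{L^3(\Om_T)}^3\le C\e^{3n-9/2}$.
\end{proof}

When $\av{G_{1,N}}=0$, Theorem~\ref{main} shows that Lemma~\ref{stab} applies
with $n=N$, $m=m^{(N)}$ and
\[
\mu=\mu^{(N)}-\e^N\GG G_{1,N},\qquad
\rho=R^{(N)}+\e^N(G_{2,N}-\GG G_{1,N}).
\]
This gives the first claim of Theorem~\ref{error}. Under the conditions of the
second claim we have $N>6$ and $\lambda<N-\frac53<N-\frac32$, so it follows as
well. \qed

\subsection*{A.3: Proof of Corollary \ref{sharp}}
It suffices to solve \eqref{flow} approximately. For a small function
$\sigma(t,s)$ let $\G_t[\sigma]=\{s-\sigma\nu:s\in\G_t\}$. Let $F(\sigma)$ be
the velocity of this curve minus $V^{(N)}(\G_t[\sigma])$, and define $F_0$ in
the same way with $V_0$. Then $F_0(0)=0$, and both $F_0$ and $(F-F_0)/\e$ have
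bounded derivatives along families.

We linearize \eqref{limit}. The variation of $\mu^F$ is harmonic on each side
of $\G_t$, with boundary values $-2S\partial_s^2\sigma$ plus a smooth multiple
of $\sigma$. Hence
\[
F_0'(0)=\partial_t+A(t),\qquad
A=-S(\Lambda^++\Lambda^-)\partial_s^2+\text{terms of order at most }1 ,
\]
where $\Lambda^\pm$ are the Dirichlet--Neumann maps of the two sides. These
are pseudodifferential operators with principal symbol $|\kappa|$
\cite[Chapter~7]{Taylor}, so $A$ has principal symbol $2S|\kappa|^3$. By
G\aa rding's inequality, $A$ and its adjoint are bounded below on every
Sobolev space $H^j$. The energy method therefore solves
$(\partial_t+A)\sigma_1=-q$, $\sigma_1(0)=0$, with $\sigma_1$ bounded in
$C^\infty$ whenever $q$ is.

Suppose that $\sigma/\e$ and $q=\e^{-k}F(\sigma)$ are bounded in $C^\infty$, as
they are for $\sigma=0$ and $k=1$. Taylor's formula gives
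$F(\sigma+\e^k\sigma_1)=O(\e^{k+1})$ in $C^\infty$. By induction we obtain
$\sigma=O(\e)$ with $\sigma(0)=0$ and $F(\sigma)=\e^Nq$, where $q$ is bounded
in $C^\infty$. Along $\G_t[\sigma]$,
\[
\partial_tm^{(N)}=\Delta\mu^{(N)}+G_1+\e^Ng,\qquad g=D_qm^{(N)}-G_{1,N},
\]
and $\GG g$ and $\av g$ are bounded, as in Lemma~\ref{map}.

Add $\e^N\GG g$ to $\mu^{(N)}$, and subtract $\e^N\int_0^t\av g\,dt'$ from
$m^{(N)}$. The resulting pair satisfies the hypotheses of Lemma~\ref{stab}
with $n=N-1$. Since $\sigma=O(\e)$, its first component is within $C\e^{1/3}$
of $\sgn d(\cdot,\G_t)$ in $L^3(\Om_T)$. \qed

\end{document}
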